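\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Braided Thompson's groups and cube complexes]{Braided Thompson's groups do not act properly on cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thompson's groups $F$ and $V$ act properly on CAT(0) cube complexes. We show that their braided versions $BF$, $\widehat{BF}$, $BV$ and $\widehat{BV}$ do not, even if the complex is allowed to be infinite dimensional and locally infinite. In any action of $BF$, the $n$-strand pure braids whose six-strand subbraids are all trivial have a bounded orbit. A subset of $BV$ is bounded in every action exactly when its diagrams have boundedly many carets. We also show that the braid subgroups of $BV$ have almost fixed points in every isometric action of $BV$ on a Hilbert space.
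\end{abstract}

\maketitle

\section{Introduction and definitions}

Much of the geometry of Thompson's groups $F$ and $V$ comes from cube complexes. Farley \cite{farley1, farley2} showed that both groups act properly on infinite dimensional CAT(0) cube complexes, in which the distance an element moves the base vertex is essentially the number of carets in its tree pair diagram. The Haagerup property for $F$ and $V$ is one consequence. Cannon, Floyd and Parry \cite{cfp} is our reference for the basic facts about these groups.

Brin \cite{brin} and Dehornoy \cite{dehornoy} introduced the braided group $BV$. Its elements are represented by triples $(T_-,b,T_+)$, where $T_-$ and $T_+$ are rooted binary trees with $n$ leaves and $b$ lies in the braid group $B_n$. Splitting a strand in two, and adding a caret at each of its ends, does not change the element. Brady, Burillo, Cleary and Stein \cite{bbcs} studied the subgroup $BF$ in which $b$ is required to be pure, and proved that it is finitely presented. They also considered the subgroup $PBV$ in which $b$ is pure and $T_-=T_+$, and the subgroups $\widehat{BF}$ and $\widehat{BV}$ in which the last strand is unbraided. We have $BV/PBV=V$ and $BF=PBV\rtimes F$. For a fixed tree $T$, we call the group of all triples $(T,b,T)$ a {\it braid subgroup} of $BV$.

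Many properties of $F$ and $V$ survive braiding. Bux, Fluch, Marschler, Witzel and Zaremsky \cite{bfmwz} proved that $BF$ and $BV$ are of type $F_\infty$, and Burillo and Gonz\'alez-Meneses \cite{bgm} proved that $BF$ is bi-orderable. Zaremsky \cite{zaremsky} showed that the cube complexes of \cite{bfmwz} are CAT(0), and Genevois, Lonjou and Urech \cite{glu} studied nonpositive curvature for a related family of braided groups. However, the actions of $BF$ and $BV$ on these complexes are not proper, since the vertex stabilizers are pure braid groups and braid groups. It is natural to look for better complexes, which see the braids as well as the trees.

We prove that there are none. Theorem \ref{bf} says that an action of $BF$ on a CAT(0) cube complex sees at most six strands of a braid at a time. In particular, Farley's theorem fails for $BF$ and for every group containing it. For $BV$ we obtain a complete answer in Theorem \ref{bv}: every braid subgroup is bounded in every action, so the number of carets is the only thing that cube complexes can detect. In Theorem \ref{affine} we pass from cube complexes to Hilbert spaces, and show that braid subgroups have almost fixed points in every isometric action of $BV$. No assumption on dimension or local finiteness is made anywhere.

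These results do not decide whether $BF$ or $BV$ has the Haagerup property. They also say nothing about actions of a single group $B_n$, because the obstruction comes from splitting strands.

Two of our tools are borrowed. Commuting subgroups have long been used to control ends and cocycles, and in Section 6 we use them as Shalom \cite{shalom} does. The weak limits in Lemma \ref{decay} follow a method familiar from the representation theory of the infinite symmetric group \cite{olshanski}. The main work is in Section 4, where we find enough commuting subgroups of $BF$ by sending thin strands around parallel annuli.

\section{The group $PBV$}

Let $C$ be the Cantor set obtained from $[0,1]$ by opening a {\it gap} at each dyadic number in $(0,1)$. An {\it interval} is a nonempty subset of $C$ which is open, closed and convex. We place $C$ on a horizontal segment inside a disc. Then $BV$ becomes a group of mapping classes of the complement of $C$, as in \cite{dehornoy, fk}. A braid moves the small discs around its intervals by translations, and elements with disjoint supports commute. All actions will be on the left.

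For an interval $I$, we write $F(I)$, $BF(I)$ and $BV(I)$ for the groups of elements which move and braid only the points of $I$, and $V(I)$ for the image of $BV(I)$ in $V$. The group $V(I)$ and the commutator subgroup $F(I)'$ are infinite and simple. The latter consists of the elements of $F(I)$ which are trivial near the two endpoints of $I$. It is transitive on increasing tuples of gaps in $I$ of any given length.

A partition $\mathcal Y$ of $C$ into $n$ intervals determines a copy $P(\mathcal Y)$ of the pure braid group $P_n$, with one strand for each interval. Refining the partition enlarges the group, and $PBV$ is the union of these groups. If $I$ lies in a member of $\mathcal Y$, then $BV(I)$ commutes with $P(\mathcal Y)$.

For disjoint intervals $J$ and $J'$, let $A(J,J')$ be the standard pure braid generator which wraps them around each other, along an arc passing above the points between them. We have $fA(J,J')f^{-1}=A(fJ,fJ')$ for $f\in F$. If $J$ is split into two intervals $J_1$ and $J_2$, then $A(J,J')$ is the product of $A(J_1,J')$ and $A(J_2,J')$ in some order. These rules are the geometric form of the relators (C) and (D) for $BF$ in \cite{bbcs}.

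Given a finite set $S\subset C$, we can delete from an element of $PBV$ all strands except those through $S$. Let $N(S)$ be the kernel of this homomorphism. It satisfies $gN(S)g^{-1}=N(gS)$ for $g\in BV$.

\begin{lem}\label{kernel}
The group $N(S)$ is generated by the elements $A(J,J')$ with $J\cap S=\emptyset$, and we may require $J$ and $J'$ to be as short as we like. Moreover,
$$
N(S)\cap[PBV,PBV]=[N(S),N(S)].
$$
\end{lem}

\begin{proof}
Take $g\in N(S)$, and a fine partition $\mathcal Z$ which separates the points of $S$ and has $g\in P(\mathcal Z)$. The kernel of deleting one strand from a pure braid group is generated by the standard generators involving that strand. Deleting the strands which miss $S$ one at a time, we obtain a word for $g$ of the required kind.

If $g\in[PBV,PBV]$, we may assume that $g$ lies in the commutator subgroup of $P(\mathcal Z)$. The standard generators are a basis for the abelianization of $P(\mathcal Z)$, so each of them has exponent sum zero in our word.
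\end{proof}

\section{Commensurating actions}

A {\it commensurating action} of a group $G$ is a $G$-set $X$ with a function $\chi:X\to\{0,1\}$ such that
$$
\ell(g)=\#\{x\in X \mid \chi(gx)\neq\chi(x)\}
$$
is finite for every $g$. If $G$ acts on a CAT(0) cube complex with base vertex $o$, we take for $X$ the set of half-spaces, and let $\chi$ record which of them contain $o$. Then $\ell(g)=2d(o,go)$, where $d$ is the combinatorial distance. Conversely, every function $\ell$ as above has the form $d(o,go)$ for some action on a CAT(0) cube complex. A group with a bounded orbit in such a complex preserves a cube. These facts go back to Sageev and Gerasimov; see Cornulier's survey \cite{cornulier}. We call a subset of $G$ {\it bounded} if $\ell$ is bounded on it.

Suppose that $P\le G$ is finitely generated. Only finitely many edges of its Schreier graph on $X$ join points with different values of $\chi$, so $\chi$ is constant on all but finitely many $P$-orbits. We call an orbit {\it split} if $\chi$ takes each value infinitely often on it. By changing $\chi$ at finitely many points, we can make it constant on all other orbits. Hence {\it a subgroup of $P$ which acts trivially on every split orbit is bounded}.

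To show that an orbit is not split, we will read off values of $\chi$ at infinity.

\begin{defn}
A finitely generated abelian subgroup $M\le G$ is a probe at $x\in X$ if the quotient of $M$ by the stabilizer of $x$ has rank at least two.
\end{defn}

The Schreier graph of $Mx$ then has one end. So $\chi$ takes a single value, which we call $\chi_M(x)$, at all but finitely many points of $Mx$.

\begin{lem}\label{probe}
These values have the following properties.
\begin{itemize}
\item[(1)] For fixed $M$, we have $\chi_M(x)=\chi(x)$ for all but finitely many of the points $x$ at which $M$ is a probe.
\item[(2)] If $M$ is a probe at $x$, then $\chi_{gMg^{-1}}(gx)=\chi_M(x)$ for all $g\in G$.
\item[(3)] If $M$ and $M'$ are commuting probes at $x$, then $\chi_M(x)=\chi_{M'}(x)$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), only finitely many $M$-orbits contain exceptions, and each contains finitely many. For (2), the functions $\chi$ and $\chi\circ g$ differ at finitely many points. For (3), the group $MM'$ is a probe at $x$, and its orbit contains the infinite sets $Mx$ and $M'x$.
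\end{proof}

\section{The braided Thompson's group $BF$}

Let $K(\mathcal Y)$ consist of the braids in $P(\mathcal Y)$ for which every set of at most six strands forms a trivial braid. If $\mathcal Y$ has $n\ge7$ members, this group is infinite. Indeed, it contains the commutator
$$
[\cdots[[A_{1n},A_{2n}],A_{3n}],\ldots,A_{n-1,n}],
$$
which is nontrivial in the free group on the $A_{in}$ and dies when any strand is deleted.

\begin{thm}\label{bf}
In every action of $BF$ on a CAT(0) cube complex, each subgroup $K(\mathcal Y)$ has bounded orbits. In particular, some vertex has infinite stabilizer, and the action is not proper.
\end{thm}

The proof will follow from four lemmas. Fix a commensurating action $(X,\chi)$ of $BF$ and a partition $\mathcal Y=\{I_1,\ldots,I_n\}$. Write $P=P(\mathcal Y)$, and let $X_0$ be the union of the finitely many split $P$-orbits. We must show that $K(\mathcal Y)$ fixes $X_0$ pointwise.

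The $n-1$ gaps between the members of $\mathcal Y$ will be called {\it cuts}. Let $S$ be the set of the $2n$ endpoints of the $I_j$, and put $N=N(S)$. An interval is {\it interior} if it misses $S$.

Our first lemma describes the effect of braiding inside a single strand. Each group $BF(I_j)$ commutes with $P$, so it permutes the split orbits and acts on $X_0$.

\begin{lem}\label{inner}
The group $F(I_j)'$ acts trivially on $X_0$. Let $J$ and $J'$ be disjoint intervals in $I_j$, with $J$ interior. If they are not adjacent, then $A(J,J')$ acts trivially on $X_0$. If they are adjacent, it acts by a permutation $\zeta_j$ which depends only on $j$.
\end{lem}

\begin{proof}
Being infinite and simple, $F(I_j)'$ preserves each split orbit $O$. It commutes with the transitive action of $P$, so all points of $O$ have the same stabilizer in it, and this stabilizer is normal. Thus it acts either trivially or freely on $O$. In the second case, a subgroup $M\cong\mathbb Z^2$ is a probe at every point of $O$. By Lemma \ref{probe}(2), the function $\chi_M$ is constant on $O$. By Lemma \ref{probe}(1), the orbit is then not split. So the action is trivial.

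It follows that the permutation of $X_0$ induced by $A(J,J')$ depends only on the $F(I_j)'$-orbit of the pair. Suppose that the intervals are not adjacent, and split $J$ into $J_1$ and $J_2$. The pairs $(J,J')$, $(J_1,J')$ and $(J_2,J')$ lie in one orbit, so the permutation equals its own square and is trivial. If the intervals are adjacent, we may therefore discard the far part of $J'$ and assume that both are interior. All such unordered pairs lie in one orbit.
\end{proof}

The permutations $\zeta_j$ commute with each other. Also, any given $h\in PBV$ commutes with some element inducing $\zeta_j$, since we can choose $J$ and $J'$ inside one strand of $h$. So for $x\in X_0$, the set
$$
Q_j(x)=\{h\in PBV \mid hx\in\langle\zeta_j\rangle x\}
$$
is the stabilizer in $PBV$ of the set $\langle\zeta_j\rangle x$. This subgroup is normalized by every $F(I_k)'$, and it contains the elements $A(J,J')$ of Lemma \ref{inner}. For $g\in P$ we have $Q_j(gx)=gQ_j(x)g^{-1}$.

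Next we let a thin strand leave $I_j$. Fix $j$, and split each $I_k$ with $k\ne j$ into three intervals. Let $\Sigma$ be the planar surface obtained by removing a small open disc $\Delta$ around $I_j$ and regarding the other $3(n-1)$ intervals as punctures. Put a base point $*$ at the top of $\partial\Delta$.

For an interior interval $J\subset I_j$ and $w\in\pi_1(\Sigma,*)$, let $p_J(w)$ be the pure braid in which $J$ travels up to $*$, along $w$, and back down. We compose loops so that $p_J$ is a homomorphism. If $w$ runs above $C$ to a puncture $U$, encircles it and returns, then $p_J(w)=A(J,U)^{\pm1}$.

We say that $w$ is {\it active} at $x\in X_0$ if $p_J(w)\notin Q_j(x)$. This does not depend on $J$, because $F(I_j)'$ is transitive on the possible choices. The inactive loops form a subgroup of $\pi_1(\Sigma,*)$. An element $g\in P$ fixes $\Delta$ pointwise and satisfies $gp_J(w)g^{-1}=p_J(gw)$. So $w$ is active at $x$ if and only if $gw$ is active at $gx$.

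Now let $w$ be a simple loop. In $I_j$, choose a gap $a$ and, some distance to its right, an interior interval $B$. Pull the two ends of $w$ apart. Extend the left end down through $a$, extend the right end down through $B$, and join them beneath $C$ inside $\Delta$. Thickening this curve gives an annulus $R$ which meets $C$ exactly in $B$. The interval $B$ lies across $R$.

For an interval $J\subset B$, let $y_J$ be the pure braid in which $J$ travels once around $R$, parallel to its boundary. For disjoint intervals $J,J'\subset B$ we have the following relations.
\begin{itemize}
\item[(R1)] The element $y_J$ commutes with $y_{J'}$, with $BF(J)$ and with $BF(J')$.
\item[(R2)] We have $fy_Jf^{-1}=y_{fJ}$ for $f\in F(B)$.
\item[(R3)] If $J$ and $J'$ are adjacent, then $y_{J\cup J'}=y_Jy_{J'}A(J,J')^{\pm1}$.
\item[(R4)] The element $y_J$ is a product of $p_J(w)^{\pm1}$ and $A(J,J'')^{\pm1}$, where $J''$ is the interval between $a$ and $J$.
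\end{itemize}
The first two hold because the strands travel along disjoint parallel curves. The third holds because two strands which travel side by side around a simple closed curve make one full twist, whereas $y_{J\cup J'}$ moves them by translation. For the fourth, the path of $J$ is homotopic to the product of $w^{\pm1}$ and a loop around $J''$.

Split $B$ into intervals $B_1$ and $B_2$. For $i=1,2$, choose $f_i\in F(B_i)$ which moves some gap $s_i$ to the right. Let $J_i$ be the interval between $s_i$ and $f_is_i$, and put
$$
t_i=y_{J_i}f_i.
$$
By (R1), the group $M=\langle t_1,t_2\rangle$ is abelian. It is supported in $R$, and we call it an {\it annular group} of $w$.

\begin{lem}\label{annular}
If a simple loop $w$ is active at $x\in X_0$, then its annular groups are probes at $x$.
\end{lem}

\begin{proof}
By (R1)--(R3), for $k\neq0$ we have $t_i^k=y_J^{\pm1}h$. Here $J$ is the interval between $s_i$ and $f_i^ks_i$, and $h\in BF(B_i)$. By Lemma \ref{inner}, the element $h$ acts on $X_0$ as a power of $\zeta_j$.

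Suppose that $t_1^kt_2^lx=x$ with $k\ne0$; the case $l\neq0$ is the same. Then
$$
y_J^{\varepsilon}x'=y_{J'}^{\eta}x
$$
for some $x'\in\langle\zeta_j\rangle x$, some $\varepsilon=\pm1$ and some $\eta\in\{0,\pm1\}$. Here $J\subset B_1$ misses the endpoints of $B_1$, and $J'\subset B_2$. The group $F(B_1)$ fixes $x$ and $x'$, and commutes with $y_{J'}$. Applying it to both sides, we see that $y_J^\varepsilon x'$ is the same for all intervals $J\subset B_1$ which miss the endpoints of $B_1$.

Split such an interval $J$ into $L$ and $L'$. Then (R1) and (R3) give
$$
y_L^\varepsilon x'=y_J^\varepsilon x'=y_L^\varepsilon\, y_{L'}^\varepsilon\,\zeta_j^{\pm1}x'.
$$
So $y_{L'}\in Q_j(x)$. By (R4), the loop $w$ is inactive, which is a contradiction. Hence the points $t_1^kt_2^lx$ are all distinct.
\end{proof}

The next lemma is the heart of the proof. The probes just constructed commute often enough to force all their values to agree.

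\begin{lem}\label{inactive}
No loop is active at any point $x\in X_0$. Consequently $N$ acts on the orbit $Nx$ through an abelian group.
\end{lem}

\begin{proof}
Let $w$ and $w'$ be simple loops which are active at $x$, and which are either equal or disjoint away from $*$. Let $M$ and $M'$ be annular groups for them. As $\Sigma$ is planar, the two ends of $w$ do not interlace with the two ends of $w'$. So we can move the gap and the interval used for $M'$ by some $f\in F(I_j)'$ to make the two annuli disjoint. Then $M$ commutes with $fM'f^{-1}$. Since $fx=x$, Lemma \ref{probe} gives $\chi_M(x)=\chi_{M'}(x)$. Thus each active simple loop has a well defined value $\chi_w(x)$, and disjoint active loops have the same value.

Call a system of disjoint simple loops at $*$ a {\it bouquet} if it consists of $\partial\Delta$ and one loop around each puncture. A bouquet generates $\pi_1(\Sigma,*)$. Any two bouquets are related by a sequence of Hurwitz moves, in which a loop around a puncture is slid over a neighboring loop. These moves are the standard generators of the braid group of the annulus. The new loop in such a move is disjoint from all the old ones.

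Suppose that some loop is active at $x$. The inactive loops then form a proper subgroup, so every bouquet contains an active loop. By the previous two paragraphs, all active loops in all bouquets have one common value $e(x)$. The group $P$ permutes the bouquets and conjugates annular groups to annular groups. So $e$ is defined on the whole orbit $Px$, and it is constant there by Lemma \ref{probe}(2).

Now fix one bouquet, and one annular group for each of its loops. At every point of $Px$, one of these finitely many loops is active. By Lemma \ref{probe}(1), we have $\chi=e$ at all but finitely many points of $Px$. This contradicts the assumption that $Px$ is split, and proves the first claim.

For the second claim, take a generator $A(J,J')$ of $N$ as in Lemma \ref{kernel}. We may assume that $J\subset I_j$ is interior and that $J'$ is a proper subinterval of some $I_k$. If $k=j$, the generator lies in $Q_j(x)$ by Lemma \ref{inner}. If $k\neq j$, an element of $F(I_k)'$ carries $J'$ to one of the punctures of $\Sigma$, so the generator lies in $Q_j(x)$ by the first claim. Each generator commutes with elements inducing $\zeta_1,\ldots,\zeta_n$. It therefore preserves the set $\langle\zeta_1,\ldots,\zeta_n\rangle x$ and acts on it as a power of $\zeta_j$.
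\end{proof}

It remains to deal with the strands through $S$. Since $PBV$ is normal, $F$ permutes the $PBV$-orbits in $X$. Fix $x\in X_0$, let $\Omega$ be its $PBV$-orbit, and let $F_\Omega$ be the stabilizer of $\Omega$ in $F$. Call a cut {\it movable} if some element of $F_\Omega$ carries it to a gap which is not a cut.

\begin{lem}\label{cuts}
All but at most two cuts are movable.
\end{lem}

\begin{proof}
Suppose that three cuts $d_1,d_2,d_3$ are not movable. Choose $f_i\in F$ which moves $d_i$ and is supported very close to it. The group $M=\langle f_1,f_2,f_3\rangle\cong\mathbb Z^3$ meets $F_\Omega$ trivially. So it is a probe at every $y\in\Omega$, and for each $i$ we have
$$
\chi_M(y)=\lim_{k\to\infty}\chi(f_i^ky).
$$
If $J$ and $J'$ are short enough, then they both miss the support of some $f_i$, so $g=A(J,J')$ commutes with that $f_i$. For large $k$ we then have
$$
\chi(f_i^kgy)=\chi(gf_i^ky)=\chi(f_i^ky).
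$$
These elements $g$ generate $PBV$, so $\chi_M$ is constant on $\Omega$. By Lemma \ref{probe}(1), the orbit $Px\subset\Omega$ is not split, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bf}]
Let $x$ and $\Omega$ be as above, and let $\overline{PBV}$ be the image of $PBV$ in the symmetric group of $\Omega$. By Lemma \ref{inactive}, the group $[N,N]$ fixes $x$. It is normal in $PBV$, so it acts trivially on $\Omega$. By Lemma \ref{kernel}, it contains $[N,PBV]$. Hence the image of $N$ in $\overline{PBV}$ is central, and the same is true of each conjugate of $N$ by an element of $F_\Omega$.

Let $S_0$ consist of the two endpoints of $C$ and the two points beside each cut which is not movable. By Lemma \ref{cuts}, it has at most six elements. A short interval $J$ which misses $S_0$ is carried to an interior interval by some element of $F_\Omega$. So by Lemma \ref{kernel}, the image of $N(S_0)$ is central, and $N(S_0)\cap[PBV,PBV]$ acts trivially on $\Omega$.

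An element of $K(\mathcal Y)$ has all linking numbers zero, so it lies in $[PBV,PBV]$. It also lies in $N(S_0)$, because $S_0$ meets at most six members of $\mathcal Y$. Therefore $K(\mathcal Y)$ fixes $x$. Since $x\in X_0$ was arbitrary, $K(\mathcal Y)$ is bounded. It thus preserves a cube, and a subgroup of finite index fixes a vertex.
\end{proof}

We remark that $K(\mathcal Y)$ cannot be replaced by $P(\mathcal Y)$. The linking number of the two outermost strands is a homomorphism $BF\to\mathbb Z$, and it gives an action on a line.

\section{The braided Thompson's group $BV$}

In $BV$ the endpoints of an interval can be exchanged with interior points. This removes the six exceptional strands.

\begin{thm}\label{bv}
A subset of $BV$ is bounded in every action of $BV$ on a CAT(0) cube complex if and only if there is a bound on the number of carets in the reduced diagrams of its elements. In particular, every braid subgroup preserves a cube in every such action.
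\end{thm}

\begin{proof}
Take a commensurating action of $BV$ and a tree $T$. Let $\mathcal Y$ be the partition given by the leaves of $T$. We restrict the action to $BF$ and use the notation of Section 4. We claim that $X_0$ is empty.

Suppose that $x\in X_0$. The group $BV(I_j)$ commutes with $P$, so it acts on $X_0$. In this group, the generator $A(J,J')$ of an adjacent pair of interior intervals is conjugate to that of a nonadjacent pair. So $\zeta_j$ is trivial by Lemma \ref{inner}. The proof of Lemma \ref{inactive} now shows that $N$ fixes $x$. Being normal, it acts trivially on the $PBV$-orbit $\Omega$ of $x$.

The group $V$ permutes the $PBV$-orbits. As there are finitely many split orbits, $\Omega$ has finitely many images under $V(I_j)$. This group is infinite and simple, so it fixes $\Omega$. Therefore $N(gS)=gNg^{-1}$ acts trivially on $\Omega$ for every $g\in BV(I_1)\times\cdots\times BV(I_n)$. Any short interval misses $gS$ for some such $g$, so these subgroups generate $PBV$. Then $\Omega$ is a single point, although it contains the infinite orbit $Px$. This proves the claim.

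So $P$ is bounded. It has finite index in the braid subgroup $B_n$ of $T$, which is thus bounded too. The elements with a diagram on $n$ strands form a finite union of sets $fB_nf'$ with $f,f'\in F$. This proves one implication.

For the other we need an action which counts carets, and we use the braided form of Farley's construction. Let $u_0$ be the left child of the root in the infinite binary tree. Let $L\le BV$ consist of the elements having a diagram in which $u_0$ is a leaf of both trees, with a strand joining these two leaves. For each vertex $u$ other than the root, choose an element $g_u$ having a diagram with a strand from the leaf $u_0$ to the leaf $u$. Let $\chi$ be the indicator function of the set of all cosets $g_uL$ in $BV/L$.

We have $gg_uL=g_{u'}L$ exactly when $g$ has a diagram with a strand from $u$ to $u'$. Such a $u'$ exists unless $u$ is the top of a caret in the domain tree of the reduced diagram of $g$. Thus $\ell(g)=2(m-1)$ if each tree of this diagram has $m\ge1$ carets.
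\end{proof}

\section{Affine actions of $BV$}

An action on a CAT(0) cube complex gives an isometric action on a Hilbert space, but most actions on Hilbert spaces do not arise in this way. For these we have a weaker form of Theorem \ref{bv}. A group has {\it almost fixed points} if, for each finite subset and each $\epsilon>0$, some point is moved less than $\epsilon$ by every element of the subset.

\begin{thm}\label{affine}
In every isometric action of $BV$ on a real Hilbert space, every braid subgroup has almost fixed points. Equivalently, the restriction map in reduced cohomology
$$
\overline H^1(BV;\pi)\longrightarrow\overline H^1(B_n;\pi)
$$
is zero for every orthogonal representation $\pi$ of $BV$.
\end{thm}

We prove two lemmas first. Let $H$ be the Hilbert space. We write $gv$ for $\pi(g)v$, so that the affine action is $v\mapsto gv+b(g)$ for a cocycle $b$. Fix a tree with $n\ge2$ leaves, with intervals $I_1,\ldots,I_n$ and braid subgroup $B_n$, and put
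$$
\Gamma=BV(I_1)\times\cdots\times BV(I_n).
$$
This group is normalized by $B_n$ and centralized by $P_n$. So there is a $B_n$-invariant orthogonal decomposition
$$
H=H^{BV}\oplus H_0\oplus H_1,\qquad H^\Gamma=H^{BV}\oplus H_0,
$$
where superscripts denote vectors fixed by $\pi$.

Let $d_i$ be the cut between $I_i$ and $I_{i+1}$, and let $D_i$ be a short interval containing it. Choose a smaller interval around $d_i$ which misses the endpoints of $D_i$, and two elements of $F(D_i)$ which map this interval onto disjoint subintervals of itself. Let $\mu_i$ be the average of these two elements in the group ring, and put $\mu=\mu_1\cdots\mu_{n-1}$. The factors commute.

\begin{lem}\label{decay}
For $v\in H_0$ we have $\|\mu^kv\|\le n\,2^{-k/2}\|v\|$.
\end{lem}

\begin{proof}
First let $v\in H^\Gamma$, and fix $i$. The stabilizer of $d_i$ in $F(D_i)$ lies in $\Gamma$. So for each gap $t$ in $D_i$ we can define $v_t=fv$, where $f\in F(D_i)$ and $fd_i=t$. Since $F(D_i)$ is transitive on increasing pairs of gaps, the inner product $\langle v_s,v_t\rangle$ is the same for all $s\neq t$.

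It follows that all sequences of vectors $v_t$ with distinct indices have one common weak limit $E_iv$. The vectors $v_t-E_iv$ are pairwise orthogonal, and $E_iv$ is the orthogonal projection of $v$ to $H^{F(D_i)}$. The $2^k$ words appearing in $\mu_i^k$ send $d_i$ to distinct gaps, so
$$
\|\mu_i^kv-E_iv\|\le2^{-k/2}\|v\|.
$$

If $t>d_i$, then $f^{-1}I_i\subset I_i$, so $v_t$ is fixed by $BV(I_i)$. If $t<d_i$, it is likewise fixed by $BV(I_{i+1})$. The other factors of $\Gamma$ fix every $v_t$. Hence $E_iv\in H^\Gamma$, and we can apply the estimate for each $i$ in turn. This shows that $\mu^kv$ is within $n2^{-k/2}\|v\|$ of $E_1\cdots E_{n-1}v$.

This last vector is fixed by $\Gamma$ and by all the groups $F(D_i)$. The subgroup they generate contains $F$. In a diagram with at least three strands, a crossing of two adjacent strands is conjugate under $F$ into $BV(I_1)$ or $BV(I_n)$. So this subgroup is all of $BV$. If $v\in H_0$, then $E_1\cdots E_{n-1}v$ is also orthogonal to $H^{BV}$, and so it is zero.
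\end{proof}

\begin{lem}\label{displace}
For each Artin generator $\sigma$ of $B_n$ there is $h\in\Gamma$ such that $(h\sigma)\mu(h\sigma)^{-1}$ commutes with $\mu$.
\end{lem}

\begin{proof}
Let $\Delta_j$ be the small disc around $I_j$. The group $F(D_i)$ is supported in a thin disc $\Theta_i$. This disc consists of a straight band from $\Delta_i$ to $\Delta_{i+1}$, together with a finger reaching into each of them. The fingers in $\Delta_j$ contain only part of $I_j$.

The band of each disc $\sigma\Theta_i$ is either parallel to a straight band, or passes above or below a single $\Delta_j$. So we may isotope the discs $\sigma\Theta_i$ to be disjoint from all the $\Theta_l$ outside the $\Delta_j$.

Inside $\Delta_j$, consider systems of disjoint fingers with given attaching arcs, such that each finger and the complement of the fingers contain points of $I_j$. The group $BV(I_j)$ is transitive on their isotopy classes. Indeed, a braid straightens any such system so that the fingers contain consecutive intervals, and an element of $F(I_j)$ adjusts these intervals. We can therefore move the fingers of the $\sigma\Theta_i$ off those of the $\Theta_l$, using the part of $I_j$ which the latter do not contain. Doing this for every $j$ gives $h\in\Gamma$ such that every $h\sigma\Theta_i$ is disjoint from every $\Theta_l$.
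\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
We treat the three components of $b$ separately. Abelianizing the presentation in \cite{bbcs} shows that $BV$ is perfect. The component in $H^{BV}$ is a homomorphism, so it vanishes.

For $g\in P_n$ and $h\in\Gamma$, the relation $gh=hg$ gives
$$
b(g)-hb(g)=b(h)-gb(h).
$$
Since $\Gamma$ fixes no nonzero vector of $H_1$, a suitable convex combination of elements of $\Gamma$ makes any finite set of vectors in $H_1$ as small as we like. Hence the component of $b$ in $H_1$ is a limit of coboundaries on $P_n$. Averaging over coset representatives, we get the same conclusion for $B_n$.

We will show that the component in $H_0$ is bounded on $B_n$. Put $c(g,v)=\langle b(g),gv\rangle$. The cocycle identity becomes
$$
c(gg',v)=c(g,g'v)+c(g',v).
$$
This identity persists when we extend $c$ linearly to convex combinations of group elements. For $v\in H_0$, the function $c(\cdot,v)$ is a homomorphism on the perfect group $\Gamma$, so it vanishes there. By Lemma \ref{decay}, the formula
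$$
\xi(v)=\lim_{k\to\infty}c(\mu^k,v)=\sum_{k\ge0}c(\mu,\mu^kv)
$$
defines a bounded linear functional on $H_0$.

Let $g=h\sigma$ be as in Lemma \ref{displace}, and put $\nu=g\mu g^{-1}$. As $g$ preserves $H_0$, Lemma \ref{decay} holds for $\nu$ too. Since $\mu$ and $\nu$ commute, for $u\in H_0$ we have
$$
c(\mu^k,\nu^ku)+c(\nu^k,u)=c(\nu^k,\mu^ku)+c(\mu^k,u).
$$
The first term on each side is $O(k2^{-k/2})$, so $c(\nu^k,u)$ tends to $\xi(u)$. On the other hand, for $v\in H_0$,
$$
c(\nu^k,gv)=c(g,\mu^kv)+c(\mu^k,v)-c(g,v)\longrightarrow\xi(v)-c(g,v).
$$
Now $gv=\sigma v$ and $c(g,v)=c(\sigma,v)$. Taking $u=gv$, we obtain
$$
c(\sigma,v)=\xi(v)-\xi(\sigma v).
$$
By the cocycle identity, this extends from the generators to all of $B_n$. So on $B_n$, the component of $b$ in $H_0$ has norm at most $2\|\xi\|$.
\end{proof}

The theorem applies to any metric space whose distance function is conditionally negative definite. Examples are $\mathbb R$-trees, median spaces, $L^1$ spaces, and real and complex hyperbolic spaces.

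\begin{cor}
Let $BV$ act isometrically on such a space, with base point $o$. Let $(g_k)$ be a symmetric, finitely supported random walk on a braid subgroup. Then $\frac1k\mathbb E\,d(o,g_ko)$ tends to zero.
\end{cor}

\begin{proof}
There is a cocycle $b$ with $\|b(g)\|^2=d(o,go)$. Put $U=\mathbb E\,\pi(g_1)$, which is a self-adjoint contraction. For any cocycle $b'$, with $\beta=\mathbb E\,b'(g_1)$, we have
$$
\mathbb E\|b'(g_{k+1})\|^2=\mathbb E\|b'(g_k)\|^2+\mathbb E\|b'(g_1)\|^2-2\Big\langle\sum_{i<k}U^i\beta,\beta\Big\rangle.
$$
The operator $\sum_{i<k}U^i$ is positive, so $\mathbb E\|b'(g_k)\|^2\le k\,\mathbb E\|b'(g_1)\|^2$. By Theorem \ref{affine}, the cocycle $b$ differs by a bounded function from a cocycle $b'$ for which $\mathbb E\|b'(g_1)\|^2$ is as small as we like.
\end{proof}

\section{The groups $\widehat{BF}$ and $\widehat{BV}$}

If $I$ is the left half of $C$, then $BF(I)$ is a copy of $BF$ which leaves the last strand unbraided. So Theorem \ref{bf} applies to the remaining two groups as well.

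\begin{cor}
None of the groups $BF$, $\widehat{BF}$, $BV$ and $\widehat{BV}$ acts on a CAT(0) cube complex with finite vertex stabilizers. The same holds for every group which contains one of them.
\end{cor}

\bibliographystyle{plain}

\begin{thebibliography}{10}

\bibitem{bbcs}
T.~Brady, J.~Burillo, S.~Cleary, and M.~Stein.
\newblock Pure braid subgroups of braided {T}hompson's groups.
\newblock {\em Publ. Mat.}, 52(1):57--89, 2008.

\bibitem{brin}
M.~G. Brin.
\newblock The algebra of strand splitting. {I}. {A} braided version of {T}hompson's group $V$.
\newblock {\em J. Group Theory}, 10(6):757--788, 2007.

\bibitem{bgm}
J.~Burillo and J.~Gonz\'alez-Meneses.
\newblock Bi-orderings on pure braided {T}hompson's groups.
\newblock arXiv:math/0608646.

\bibitem{bfmwz}
K.-U. Bux, M.~Fluch, M.~Marschler, S.~Witzel, and M.~C.~B. Zaremsky.
\newblock The braided {T}hompson's groups are of type $F_\infty$.
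\newblock {\em J. Reine Angew. Math.}, 718:59--101, 2016.

\bibitem{cfp}
J.~W. Cannon, W.~J. Floyd, and W.~R. Parry.
\newblock Introductory notes on {R}ichard {T}hompson's groups.
\newblock {\em Enseign. Math. (2)}, 42(3-4):215--256, 1996.

\bibitem{cornulier}
Y.~Cornulier.
\newblock Group actions with commensurated subsets, wallings and cubings.
\newblock arXiv:1302.5982.

\bibitem{dehornoy}
P.~Dehornoy.
\newblock The group of parenthesized braids.
\newblock {\em Adv. Math.}, 205(2):354--409, 2006.

\bibitem{farley1}
D.~S. Farley.
\newblock Finiteness and {CAT}(0) properties of diagram groups.
\newblock {\em Topology}, 42(5):1065--1082, 2003.

\bibitem{farley2}
D.~S. Farley.
\newblock Actions of picture groups on {CAT}(0) cubical complexes.
\newblock {\em Geom. Dedicata}, 110:221--242, 2005.

\bibitem{fk}
L.~Funar and C.~Kapoudjian.
\newblock On a universal mapping class group of genus zero.
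\newblock {\em Geom. Funct. Anal.}, 14(5):965--1012, 2004.

\bibitem{glu}
A.~Genevois, A.~Lonjou, and C.~Urech.
\newblock Asymptotically rigid mapping class groups {II}: strand diagrams and nonpositive curvature.
\newblock arXiv:2110.06721.

\bibitem{olshanski}
G.~I. Olshanski.
\newblock Unitary representations of the infinite symmetric group: a semigroup approach.
\newblock In {\em Representations of Lie groups and Lie algebras}. Akad\'emiai Kiad\'o, Budapest, 1985.

\bibitem{shalom}
Y.~Shalom.
\newblock Rigidity of commensurators and irreducible lattices.
\newblock {\em Invent. Math.}, 141(1):1--54, 2000.

\bibitem{zaremsky}
M.~C.~B. Zaremsky.
\newblock Geometric structures related to the braided {T}hompson groups.
\newblock arXiv:1803.02717.

\end{thebibliography}

\end{document}
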